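# An unbounded cascade of quantum plateaus in the Shastry-Sutherland Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transverse field can select ordered states from the degenerate ground states of a frustrated Ising magnet. On the Shastry-Sutherland lattice, recent finite-cylinder calculations found one such state, with filling $2/5$, between the Néel phase and the $1/3$ plateau. Here, we prove that this phase exists in the thermodynamic limit and belongs to an unbounded sequence. For every $K$, a sufficiently weak transverse field $\Gamma$ stabilizes long-range-ordered stripe phases with fillings $1/3,\,2/5,\,3/7,\dots,K/(2K+1)$. Consecutive phases meet directly at first-order transitions. For $k\ge2$, the plateau with filling $k/(2k+1)$ has a width asymptotically proportional to $\Gamma^{4k-4}$, and we obtain the coefficient for the $2/5$ plateau in closed form. The proof rests on a sign rule for the fluctuation-induced interaction among any number of domain walls at any separation.

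## Introduction

Frustration often leaves a classical magnet with infinitely many ground states. Fluctuations can then decide which one is realized, a mechanism known as order by disorder [1,2]. When the competing states differ only at long distances, the decision is made at high orders of perturbation theory, and finite-size calculations reveal only its first steps.

The Ising model on the Shastry-Sutherland lattice [3], which is used to describe rare-earth tetraborides such as TmB$_4$ [4], poses this problem. Dublenych determined its classical ground states [5]. On the boundary between the Néel phase and the $1/3$ plateau, he found a degenerate family of stripe structures, including all magnetizations $1/(2k+1)$ and their mixtures. Classically, these structures require longer-range interactions to become plateaus.

Mkhitaryan *et al.* [6] recently added a transverse field. Their density matrix renormalization group (DMRG) calculations, supported by a variational Ansatz and Rydberg-array measurements, show a $2/5$ filling plateau opening from this boundary. They do not extrapolate to the thermodynamic limit, and longer periods enter only their symmetry analysis. Sequences of long-period phases are known in the axial next-nearest-neighbor Ising (ANNNI) model [7], where they are organized by interactions between domain walls [8] and have been studied rigorously at low temperature [9]. Quantum analogs were derived perturbatively for a large-spin ANNNI model and for interface layering [10]. For the spin-$1/2$ transverse-field ANNNI model, four steps were recently computed, with the continuation left open [11].

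Here, we determine the weak-field phase sequence of the Shastry-Sutherland model to arbitrary depth. We show that pairs of walls repel at every separation and that the leading three-wall interaction is always attractive. We then prove long-range order, using the unitary-conjugation and two-energy-scale strategy of Datta, Fernández, Fröhlich, and Rey-Bellet [12] (see also Ref. [13]).

## Model

We place sites $p=(x,y)$ on $\mathbb Z^2$. A unit plaquette is a *rhombus* if its lower-left corner has $x+y$ even, and a *square* otherwise. The *dimer* of a rhombus is the diagonal whose left end has even $y$. The other two corners are its *tips*. With occupations $n_p=(1+Z_p)/2$, the Hamiltonian is

$$H=H_{\rm cl}-\Gamma\sum_pX_p,\qquad H_{\rm cl}=\sum_{p<q}V_{pq}n_pn_q-\Delta\sum_pn_p. \tag{1}$$

The coupling is $V_1$ on edges, $V_2$ on dimers, $V_3$ on both diagonals of each square, and $V_4$ between the tips of each rhombus. The Rabi frequency is $\Omega=2\Gamma$. We assume

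$$V_3\ge0,\qquad 0\le V_4<V_2,\qquad V_2+V_4<2(V_1-V_3). \tag{2}$$

In the Rydberg geometry with $0.9\le V_2/V_1\le1.7$, these are the four shortest bonds and Eq. (2) holds. The DMRG calculation of Ref. [6] is also truncated at $V_4$. The classical Néel–$1/3$ boundary lies at

$$\Delta_c=\tfrac12(3V_2+4V_3+V_4).$$

Label a column $\mathsf 0$ if it is empty, $\mathsf o$ if exactly its odd-$y$ sites are occupied, and $\mathsf e$ if exactly its even-$y$ sites are occupied. A *vertical stripe configuration* is an infinite word in which every two consecutive letters are $\mathsf{0o}$, $\mathsf{oe}$, $\mathsf{eo}$, or $\mathsf{e0}$. Horizontal ones follow from the lattice symmetry $(x,y)\to(y,x)$. Empty columns are *walls*, and their spacings are odd and at least 3. The two words without walls are the Néel patterns.

We write $\langle d\rangle$ for the $2d$ patterns with constant spacing $d=2k+1$. They are related by lattice symmetries and have filling $k/(2k+1)$, or magnetization $-1/d$.

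A *ground state* means a periodic state of the infinite lattice that minimizes the energy per site. A state is *within $\delta$* of a pattern if the expected density of sites whose occupation differs from the pattern is at most $\delta$.

## Results

### Plateau cascade

**Theorem 1.** *Assume Eq. (2), and fix $K\ge2$ and $\delta>0$. There are $\eta,\Gamma_0>0$ such that, for $0<\Gamma<\Gamma_0$, there exist detunings*

$$\Delta_c-\eta=\Delta_0<\Delta_1<\dots<\Delta_K<\Delta_*=\Delta_c+O(\Gamma^2)$$

*with the following properties for $1\le k\le K$.*

*(a) For $\Delta_{k-1}\le\Delta\le\Delta_k$, each pattern of $\langle2k+1\rangle$ has a ground state within $\delta$ of it. In the open interval, every ground state has filling within $\delta$ of $k/(2k+1)$.*

*(b) At $\Delta_k$, the phases $\langle2k+1\rangle$ and $\langle2k+3\rangle$ coexist and the filling jumps.*

*(c) With the constants $w(d)>0$ of Eq. (10), evaluated at $\Delta_c$,*

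$$\Delta_k=\Delta_*-\tfrac12(2k+3)\,w(2k+1)\,\Gamma^{4k}\,[1+O(\Gamma^2)]. \tag{3}$$

*(d) For $\Delta_*+2\Gamma^{4K}\le\Delta\le\Delta_c+\eta$, each Néel pattern has a ground state within $\delta$ of it.*

The theorem therefore describes a fixed neighborhood of the classical boundary, except for one window of width $O(\Gamma^{4K})$. For $k\ge2$, the plateau widths are

$$\Delta_k-\Delta_{k-1}=\tfrac12(2k+1)\,w(2k-1)\,\Gamma^{4k-4}\,[1+O(\Gamma^2)]. \tag{4}$$

A vertical pattern of $\langle d\rangle$ has Fourier amplitude $\cot(\pi/2d)/2d>1/4$ at wavevector $\big(2\pi k/(2k+1),\pi\big)$. For $\delta<1/4$, the ground states in (a) thus have true Bragg peaks. Particle-hole symmetry gives a second cascade with fillings $2/3,\,3/5,\,4/7,\dots$.

### Interactions between walls

To any fixed order $M$ in $\Gamma$, each stripe configuration has a well-defined effective energy (see Methods). We measure it per two rows, relative to the Néel state. Following Fisher and Szpilka [8], we expand the energy of a periodic word with spacings $d_j$ as

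$$E=\sum_j\Big[\varepsilon+\sum_{r\ge1}W(d_j,\dots,d_{j+r-1})\Big]. \tag{5}$$

Here $\varepsilon=\Delta-\Delta_c+O(\Gamma^2)$ is the energy of one wall, and $W$ is the irreducible interaction of $r+1$ consecutive walls. The detuning $\Delta_*$ is the zero of $\varepsilon$.

**Theorem 2 (sign rule).** *Let $D=d_1+\dots+d_r$, and let $\Delta$ be close to $\Delta_c$. If $2(D-1)\le M$, then*

$$W(d_1,\dots,d_r)=(-1)^{r-1}\,w(d_1,\dots,d_r)\,\Gamma^{2(D-1)}+O(\Gamma^{2D}),\qquad w>0. \tag{6}$$

*Otherwise $W$ vanishes at order $M$.*

The leading process virtually flips a chain of sites that connects the two outer walls. Because every coupling is repulsive, all such chains contribute with the same sign. Pair repulsion then stabilizes each constant spacing in turn, while three-wall attraction penalizes mixtures of neighboring spacings.

The first coefficient is elementary. In the Néel bulk, flipping an empty or an occupied site costs, respectively,

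$$a=4V_1-\Delta_c,\qquad b=\tfrac12(V_2-V_4).$$

Next to a wall, these costs become $a'=a-V_1$ and $b'=b+V_2+V_3$. Define

$$F_J(x,y)=\frac{J(x+y)}{x^2y^2(x+y+J)},\qquad G_J(x,y)=F_J(x',y')-F_J(x',y)-F_J(x,y')+F_J(x,y).$$

Then

$$w(3)=2G_{-V_1}(a,b)+G_{V_2}(a,a)+G_{V_3}(a,a)+G_{V_3}(b,b)+G_{V_4}(b,b), \tag{7}$$

and the $2/5$ plateau has leading width $\tfrac52w(3)\Gamma^4$.

At the Rydberg point $V_2=V_1$, $V_3=V_1/8$, $V_4=V_1/27$, Eq. (7) gives $w(3)\approx12.7/V_1^3$. The leading width is then about $2.0\,\Omega^4/V_1^3$. This equals $0.004V_1$ and $0.2V_1$ at the two drive strengths $\Omega/V_1\approx0.21$ and $0.56$ of Ref. [6]. The trend matches the broadening reported there, although we do not claim that these drives lie below our threshold.

## Discussion and Outlook

The $2/5$ plateau is a thermodynamic phase, and it is the first of arbitrarily many phases that are stabilized entirely by the transverse field. The next one has filling $3/7$, Bragg peaks at $(6\pi/7,\pi)$, and width of order $\Gamma^8$. The mixed structures with magnetizations $1/4,\,1/6,\,1/8,\dots$ are classically degenerate with these phases but do not form plateaus in the range covered by Theorem 1.

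The threshold $\Gamma_0$ is not explicit and depends on $K$. We have thus shown that the number of plateaus diverges as $\Gamma\to0$, but not that it is infinite at a fixed field. Couplings beyond $V_4$, which are present in Rydberg arrays and in metals, will compete with the narrow plateaus. We do not address the quantum-dimer regime of Ref. [6].

## Methods

Positive constants $c,C$ and all $O(\cdot)$ bounds may depend on the couplings, $K$, and $\delta$. They do not depend on $\Gamma$, $\Delta$, or the volume. We set $M=8K+4$ and take $\delta$ small enough to separate the fillings involved.

### Classical ground states

We first write $H_{\rm cl}$ as an $m$-potential [14], that is, as a sum of local terms that can be minimized simultaneously.

**Lemma 1.** *At $\Delta_c$, up to a constant, $H_{\rm cl}=\sum_p\psi_p$ with finite-range functions $\psi_p\ge0$. All $\psi_p$ vanish precisely on the stripe configurations. Flipping a finite nonempty set of sites in a stripe configuration costs positive energy.*

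*Proof.* Let $N$ count the occupied sites of a square. Let $u$ and $v$ count those on the dimer and on the tips of a rhombus. Each edge belongs to one square and one rhombus. Each site belongs to two squares, one dimer, and one pair of tips. Expanding therefore verifies

$$H_{\rm cl}(\Delta_c)=\text{const}+\sum_{\rm squares}\tfrac12V_3(N-1)(N-2)+\sum_{\rm rhombi}h(u,v),$$

$$h(u,v)=(V_1-V_3)uv+\tfrac12V_2[(u-1)(u-2)-v]+\tfrac12V_4v(v-2).$$

The square terms are nonnegative. The function $h$ vanishes on the *allowed* rhombi $(u,v)=(1,0),(2,0),(0,2)$. By Eq. (2), the values

$$h(0,0)=V_2,\quad h(0,1)=\tfrac12(V_2-V_4),\quad h(1,1)=V_1-V_3-\tfrac12(V_2+V_4),\quad h(1,2)=2(V_1-V_3)-V_2$$

are positive. So are $h(2,1)>h(1,1)$ and $h(2,2)>h(1,2)$.

These terms still permit walls with right-angle corners [5], which we exclude by adding a telescoping term. Call a site *active*, $A_p=1$, if it is empty and its dimer partner is occupied, and set $A_p=0$ otherwise. Write $q\to p$ if $q$ is a tip of the rhombus containing the dimer of $p$. Define

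$$j_p=A_p\Big(\sum_{q\to p}A_q-\sum_{p\to q}A_q\Big),\qquad\text{so that}\quad\sum_pj_p=0.$$

Suppose $p$ is active and all rhombi within distance 3 are allowed. In particular, no edge near $p$ is doubly occupied. By symmetry take $p=(0,0)$. Its incoming neighbors $(1,0)$ and $(0,1)$ are empty. Its outgoing neighbors $(-1,0)$ and $(0,-1)$ form a dimer with the empty tip $p$. At least one of them is therefore occupied, and at most one is active.

If $(1,0)$ is inactive, its dimer is empty. The tip $(1,-1)$ is then occupied, which forces $(0,-1)$ to be empty. Likewise, if $(0,1)$ is inactive, then $(-1,0)$ is empty. These cannot both happen, so at least one incoming neighbor is active and $j_p\ge0$.

If $j_p=0$, exactly one incoming neighbor is inactive, say $(1,0)$. Then $(0,-1)$ is empty and $(-1,0)$ is occupied. The active neighbors of $p$ are exactly $(0,\pm1)$, so they are collinear with $p$.

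Distribute each plaquette term with positive weights over the sites within distance 3, and add $\zeta j_p$ at site $p$. For small $\zeta>0$, the resulting $\psi_p$ is nonnegative. It vanishes only if $j_p$ and the nearby plaquette terms all vanish.

If every $\psi_p$ vanishes, the active sites form infinite straight lines. These lines cannot cross, so we may take them to be vertical. In an allowed rhombus, an edge has equal occupations only if it touches an active site. Hence the remaining columns alternate between $\mathsf o$ and $\mathsf e$. The occupied dimer partners of an active column force $\mathsf e$ on its left and $\mathsf o$ on its right. This is a stripe configuration. Conversely, each of the four permitted column pairs has vanishing plaquette terms, and straight walls have $j_p=0$.

Finally, distinct stripe configurations differ at infinitely many sites. If they have the same orientation, they share a translation symmetry. Otherwise a wall of one contains infinitely many occupied sites of the other. A finite flip therefore makes some $\psi_p$ positive. ∎

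### Effective Hamiltonian

We use a local unitary conjugation as in Ref. [12]. Give each site its own field $\Gamma_p$, write $\Gamma^\alpha=\prod_p\Gamma_p^{\alpha_p}$, and construct an anti-Hermitian operator

$$S=\sum_{1\le|\alpha|\le M}\Gamma^\alpha S_\alpha$$

order by order. The coefficient of $\Gamma^\alpha$ in $e^SHe^{-S}$ is $[S_\alpha,H_{\rm cl}]+O_\alpha$, where $O_\alpha$ is known from lower orders.

By induction, $O_\alpha$ flips exactly the set $F$ of sites with odd $\alpha_p$. Its amplitude depends only on the occupations in $\operatorname{supp}\alpha$ and on the sites coupled to it. It vanishes unless $\operatorname{supp}\alpha$ is connected by the couplings, because otherwise the commutators defining it vanish.

Let $s^F$ denote the configuration $s$ flipped on $F$. We set

$$\langle s^F|S_\alpha|s\rangle=\frac{\langle s^F|O_\alpha|s\rangle}{H_{\rm cl}(s^F)-H_{\rm cl}(s)}$$

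if the denominator is nonzero at $\Delta_c$, and set it to zero otherwise. This preserves the locality properties just listed. Only finitely many denominators occur, so they remain bounded away from zero for $|\Delta-\Delta_c|\le\eta$ with $\eta$ small.

At $\Gamma_p=\Gamma$, the result respects all lattice symmetries and has the form

$$H'=e^SHe^{-S}=H_{\rm cl}+H_{\rm d}+T+R.$$

The diagonal part $H_{\rm d}$ contains the terms with $|\alpha|\le M$ and all $\alpha_p$ even. The remaining terms of order at most $M$ form $T$. They connect only configurations of equal energy at $\Delta_c$. By Lemma 1, each one annihilates every configuration that agrees with a stripe configuration on its support.

The remainder $R=\sum_AR_A$ has connected supports $A$ and obeys, for any fixed $\xi$,

$$\sum_{A\ni p}\|R_A\|\,\xi^{|A|}=O(\Gamma^{M+1}). \tag{8}$$

Indeed, the $j$-fold commutator with $S$ has at most $j!\,C^j$ terms per site, each supported on at most $C(j+1)$ sites. The factor $1/j!$ in the exponential cancels the factorial. Every term retained in $R$ carries at least $\max(j,M+1)$ powers of $\Gamma$, so the series converges geometrically.

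Now switch on $\Gamma_p$ only in a finite set, and freeze a stripe configuration $s$ outside it. By Lemma 1, $s$ is the nondegenerate ground state at zero field. Since $T|s\rangle=0$, the coefficients of $H_{\rm d}(s)$ are the Taylor coefficients of the perturbed ground-state energy. We may therefore compute them on finite clusters.

### Sign of the wall interactions

We now prove Theorem 2. The effective energy of a stripe configuration is $H_{\rm cl}+H_{\rm d}$. For vertical stripes, it is invariant under shifts of the word, by the glide symmetry $(x,y)\to(x+1,-y)$. A term of $H_{\rm d}$ whose cluster occupies $m$ columns is $O(\Gamma^{2m})$ and depends on $m+2$ consecutive letters.

For a word with finitely many walls, sum the local energies between two distant identical Néel windows, and subtract the mean Néel energy for that length. One wall gives $\varepsilon$. Its classical part is $\Delta-\Delta_c$: a wall removes one excitation per two rows, and it costs nothing at $\Delta_c$. Thus $d\varepsilon/d\Delta=1+O(\Gamma^2)$.

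Define $W$ recursively by requiring that the energy of a finite group of walls be the sum of $\varepsilon$ over its walls and of $W$ over its consecutive subgroups. Taking many periods gives Eq. (5).

By inclusion-exclusion, $W(d_1,\dots,d_r)$ is a mixed difference of four energies. The $m=D-1$ columns between the outer walls are kept fixed, and each outer wall is either retained or replaced by the Néel continuation. Any term that does not reach both outer columns cancels.

Consequently, $W$ starts at order $\Gamma^{2m}$. At that order it comes only from paths $p_1,\dots,p_m$ with one site in each interior column, consecutive sites coupled, and all $\alpha_{p_j}=2$.

Fix such a path in one of the four configurations $s$. Let $\sigma_j=+1$ if $p_j$ is empty and $\sigma_j=-1$ if it is occupied. Let $E_j$ be its flip cost. Two consecutive flipped sites interact with energy

$$J_j=\sigma_j\sigma_{j+1}V_{p_jp_{j+1}},$$

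and no other pairs on the path interact.

Expand $\mathcal Z=\langle s|e^{-\beta(H-H_{\rm cl}(s))}|s\rangle$ in the fields on the path. In the terms multilinear in the variables $\Gamma_{p_j}^2$, each participating site is flipped during one interval $I_j\subset[0,\beta]$. It has weight $e^{-E_j|I_j|}$. Each participating consecutive pair has weight $1+f_j$, where

$$f_j=e^{-J_j|I_j\cap I_{j+1}|}-1.$$

The logarithm retains only connected graphs of the factors $f_j$, and a path has just one connected spanning subgraph. The limit $-\beta^{-1}\log\mathcal Z$ gives the energy shift, uniformly for small complex fields. Hence the coefficient of $\prod_j\Gamma_{p_j}^2$ in the energy is

$$-\int\prod_{j=1}^me^{-E_j|I_j|}\prod_{j=1}^{m-1}f_j. \tag{9}$$

The integral runs over the interval endpoints, modulo a common time translation. Its integrand has a fixed sign, so monotone convergence justifies the limit and shows that the integral is finite.

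From now on, let $E_j$ refer to the configuration with both outer walls absent. Inserting the left wall removes the excitations in the column next to $p_1$. This changes only $E_1$, to $E_1-\sigma_1v_1$. Here $v_1=V_1$ if $p_1$ is empty and $v_1=V_2+V_3$ if it is occupied. The right wall acts on $E_m$ in the same way. The mixed difference thus multiplies the integrand by

$$\big(e^{\sigma_1v_1|I_1|}-1\big)\big(e^{\sigma_mv_m|I_m|}-1\big).$$

Every path now contributes with the sign

$$-\sigma_1\sigma_m\prod_{j=1}^{m-1}(-\sigma_j\sigma_{j+1})=(-1)^m=(-1)^{r-1},$$

where the last equality holds because all spacings are odd. This proves Eq. (6), with

$$w=\sum_{\rm paths}\int\big|e^{\sigma_1v_1|I_1|}-1\big|\,\big|e^{\sigma_mv_m|I_m|}-1\big|\prod_{j=1}^me^{-E_j|I_j|}\prod_{j=1}^{m-1}|f_j|. \tag{10}$$

The sum is over paths starting in two fixed rows. The horizontal paths alone give a strictly positive contribution. ∎

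For two sites with flip costs $x,y$ and interaction $J$, fourth-order perturbation theory gives the coefficient

$$-\frac{(1/x+1/y)^2}{x+y+J}+\frac1{x^2y}+\frac1{xy^2}=F_J(x,y).$$

Per two rows, the column pair $\mathsf{oe}$ has six bonds. Two $V_1$ bonds join an empty site to an occupied one. One $V_2$ bond and one $V_3$ bond join empty sites. One $V_3$ bond and one $V_4$ bond join occupied sites. Their mixed differences give Eq. (7).

### Selection of the wall spacing

Put $t=-\varepsilon$ and $d=2k+1$. We cover the detuning axis by the windows

$$\mathcal I_k=\{\Gamma^{4k+2}\le t\le\Gamma^{4k-2}\},\qquad 2\le k\le K,$$

together with $\mathcal I_1=\{t\ge\Gamma^6,\ \Delta\ge\Delta_c-\eta\}$. The energy per column of $\langle d\rangle$ is

$$\lambda_d=\frac{-t+U_d}{d},\qquad U_d=W(d)+W(d,d)+\cdots=w(d)\Gamma^{4k}[1+O(\Gamma^2)].$$

Let $\lambda=\min(\lambda_d,\lambda_{d+2})$. Call the spacings $d$ and $d+2$ *good* and all others *bad*. A *switch* is a pair of consecutive unequal good spacings.

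**Lemma 2.** *In $\mathcal I_k$, every periodic word with walls and period $L$ satisfies*

$$E-\lambda L\ge\sum_{\rm good}d_j(\lambda_{d_j}-\lambda)+c\,\Gamma^{8k+2}\Big(\#\text{switches}+\sum_{\rm bad}d_j\Big). \tag{11}$$

*For a Néel word, $E-\lambda L\ge c\,\Gamma^{8k+2}L$.*

*Proof.* Since $U_{d+2}=O(\Gamma^{4k+4})$, we have $-\lambda\ge c\Gamma^{4k+2}$. This settles the Néel case. Otherwise, assign to each spacing $d'$ the energy $g(d')=-t+W(d')-\lambda d'$.

A short spacing $d'\le d-2$ can occur only for $k\ge2$. Then $W(d')\ge c\Gamma^{4k-4}\gg t$, so $g(d')\ge W(d')/2$.

For a long spacing $d'\ge d+4$, we use $W(d')\ge0$ and $\lambda\le\lambda_{d+2}$ to obtain

$$g(d')\ge-U_{d+2}+|\lambda|(d'-d-2)\ge c\,\Gamma^{4k+2}d'.$$

For a good spacing,

$$g(d')=d'(\lambda_{d'}-\lambda)-\sum_{r\ge2}W(\underbrace{d',\dots,d'}_{r}).$$

It remains to bound the terms

$$W(d_j,\dots,d_{j+r-1})-\mathbf 1[d_j\text{ good}]\,W(d_j,\dots,d_j),\qquad r\ge2.$$

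Such a term vanishes when its spacings are equal and good. Each spacing enters only a bounded number of nonzero terms. Theorem 2 leaves three cases.

- A term containing a short spacing $d'$ is $O(\Gamma^{2d'+4})$. It is absorbed by $g(d')$.
- A term containing a long spacing and no short one is $O(\Gamma^{4d-2})=O(\Gamma^{8k+2})$. It is absorbed by the energy of the long spacing.
- A term with good but unequal spacings contains a switch. For the pair $(d,d+2)$, it equals $w(d,d)\Gamma^{4d-2}[1+O(\Gamma^2)]>0$. All other such terms are $O(\Gamma^{4d+2})$.

Around a period, the number of switches $(d+2,d)$ is at most the number of switches $(d,d+2)$ plus the number of bad spacings. The positive terms therefore dominate, which gives Eq. (11). ∎

We also need the Néel window $\varepsilon\ge\Gamma^{4K}$, $\Delta\le\Delta_c+\eta$. In Eq. (5), $W(d_j)$ dominates all longer interactions beginning with $d_j$. Thus $E\ge\varepsilon\cdot\#\text{walls}$ there.

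### Local form of the energy

Fix a window. Let $\mathcal D$ be the set of patterns $\langle d\rangle\cup\langle d+2\rangle$, or the two Néel patterns in the Néel window. Divide the lattice into $2\times2$ cells $i$. Let $e_\nu$ be the effective energy per cell of $\nu\in\mathcal D$, and let $e_0=\min_\nu e_\nu$.

Choose square blocks $B_i$ of cells, centered at $i$. They should be many times wider than $2K+3$ and contain the supports of the terms of $H_{\rm d}$ and $T$ assigned to $i$. The overlap of two neighboring blocks then identifies a pattern uniquely.

**Lemma 3.** *There are $g_0>0$, independent of $\Gamma$, and $\kappa=c\Gamma^{8K+2}$ such that $H_{\rm cl}+H_{\rm d}=\sum_i\Phi_i$, with diagonal terms of fixed range satisfying*

- *$\Phi_i\ge e_\nu$ if $B_i$ shows $\nu\in\mathcal D$, with equality if $\nu$ extends over the range of $\Phi_i$;*
- *$\Phi_i\ge e_0+\kappa$ if $B_i$ shows any other stripe configuration;*
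- *$\Phi_i\ge e_0+g_0$ otherwise.*

*Proof.* Drop the constant in Lemma 1. Write $H_{\rm cl}(\Delta_c)=\sum_i\chi_i$, where $\chi_i$ is four times the average of $\psi_p$ over a larger block centered at $i$. By compactness and Lemma 1, this larger block can be chosen so that $\chi_i=0$ forces $B_i$ to be a stripe block. Since $\chi_i$ takes finitely many values, $\chi_i\ge2g_0$ on nonstripe blocks for some $g_0>0$.

The rest of the diagonal energy is $\sum_i\theta_i$, where $\theta_i$ depends on $B_i$ and is $O(\eta+\Gamma^2)$.

Form a finite directed graph whose edges are the vertical stripe blocks. Each edge points from its left subblock to its right subblock, obtained by deleting the last or first column of cells. Closed walks correspond to periodic words. Give an edge the target value $\hat\theta=e_\nu$ if it shows $\nu\in\mathcal D$, and $\hat\theta=e_0+\kappa$ otherwise.

In $\mathcal I_k$, a block that shows no pattern of $\mathcal D$ meets a switch or a bad spacing, unless the word is Néel. The central cell of a block showing $\nu$ lies within spacings of that pattern. Lemma 2 therefore implies $\sum(\theta-\hat\theta)\ge0$ on every closed walk, provided the constant in $\kappa$ is small. In the Néel window, the same follows from $E\ge\varepsilon\cdot\#\text{walls}$.

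We now use the standard shortest-path potential. Let $\varphi$ at a vertex be the minimum of $\sum(\theta-\hat\theta)$ over walks ending there, including the empty walk. Then $\varphi=O(\eta+\Gamma^2)$, and

$$\theta+\varphi(\text{left})-\varphi(\text{right})\ge\hat\theta.$$

Equality holds along the cycle of each pattern in $\mathcal D$, because the two sides have equal sums there.

Extend $\varphi$ by zero to all other subblocks, and add this difference to $\theta_i$. Do the same for horizontal stripes. Both corrections telescope in the sum over cells. Each vanishes on stripes of the other orientation, whose two relevant subblocks coincide. Adding $\chi_i$ and taking $\eta$ and $\Gamma$ small proves the lemma. ∎

Write $T=\sum_iT_i$. Each $T_i$ is Hermitian, has norm $O(\Gamma)$, and acts only on nonstripe configurations of $B_i$. The gap $g_0$ therefore dominates it. If $P_{\nu,i}$ projects onto the pattern $\nu$ in $B_i$, we obtain

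$$H'\ge\sum_i\Big[e_0+\sum_\nu(e_\nu-e_0)P_{\nu,i}-C\Gamma^{M+1}\Big].$$

The lowest pattern is a trial state with energy $e_0+O(\Gamma^{M+1})$ per cell. Any ground state of $H'$ in which $P_{\nu,i}$ has mean at least $1/2$ must consequently satisfy

$$e_\nu-e_0=O(\Gamma^{M+1}). \tag{12}$$

### Stability in the thermodynamic limit

We use the following standard theorem on contour models (Refs. [15,16]; see also Sec. 3 of Ref. [17]).

**Pirogov–Sinai theorem.** *Consider partition functions on three-dimensional tori that are sums over collections of contours with matching labels $\nu\in\{1,\dots,q\}$. Each site outside the contours has weight $e^{-\bar e_\nu}$. Each contour $Y$ has a real, possibly negative, translation-invariant weight $\rho(Y)$. Suppose these data are $C^1$ in a finite set of parameters, with first derivatives $|\partial\bar e_\nu|\le1$ and*

$$|\rho(Y)|\le e^{-(\tau+\bar e_0)|Y|},\qquad|\partial\rho(Y)|\le|Y|\,e^{-(\tau+\bar e_0)|Y|},\qquad\bar e_0=\min_\nu\bar e_\nu.$$

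*If $\tau\ge\tau_0(q,\delta)$, the limiting free energy per site is $\min_\nu f_\nu$, where the $f_\nu$ are $C^1$ and $|\partial f_\nu-\partial\bar e_\nu|\le\delta$.*

We apply it to

$$H'(\mu)=H'+\sum_{\nu,i}\mu_\nu P_{\nu,i},\qquad|\mu_\nu|<\kappa/2,$$

adapting the space-time construction of Refs. [12,16]. The added terms are included in $\Phi_i$, $e_\nu$, and $e_0$.

*Contours.* Group cells into $L_0\times L_0$ boxes, where $L_0$ exceeds the range of $\Phi_i$ and is a multiple of all pattern periods. Divide imaginary time into slabs of length $t_0=18\tau/\kappa$. A box times a slab is a *cube*.

The Dyson expansion of $\operatorname{Tr}e^{-\beta H'(\mu)}$ is a sum over trajectories of configurations. A trajectory carries the factor $\exp(-\int\sum_i\Phi_i)$ and a matrix element for each *event*, meaning an insertion of some $T_i$ or $R_A$.

Call a cube *regular with label $\nu$* if, during its slab, the surrounding $3\times3$ boxes show $\nu$ and meet the support of no event. Regular cubes that touch have the same label. Each has weight $e^{-\bar e_\nu}$, with $\bar e_\nu=t_0L_0^2e_\nu$.

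A contour $Y$ is a connected component of the irregular cubes, including contacts at corners, together with the labels of the adjacent regular cubes. Every event lies in one contour. The energy of a cube in $Y$ depends only on the trajectory in $Y$ and on these labels. The sum over trajectories thus factorizes into real contour weights $\rho(Y)$.

*Peierls bound.* By Lemma 3,

$$\Phi_i-e_0\ge\tfrac12\kappa\,\mathbf 1[B_i\text{ shows no pattern of }\mathcal D]+\tfrac12g_0\,\mathbf 1[B_i\text{ is nonstripe}]. \tag{13}$$

A cube can be irregular for two reasons. Its neighborhood may contain a block that shows no pattern throughout the slab. Such a block accounts for at most nine cubes and supplies a factor $e^{-9\tau}$ through the first term of Eq. (13). Alternatively, the neighborhood meets an event. An event with support $A$ accounts for at most $9|A|$ cubes.

We can therefore extract a factor $e^{-(\tau+\bar e_0)|Y|}$ from $|\rho(Y)|$, at the price of multiplying each event amplitude by $e^{9\tau|A|}$.

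Regard the enlarged absolute amplitudes as the rates of a Markov jump process. For fixed $\tau$ and small $\Gamma$, the total rate of $T$ events is at most $g_0/2$ times the number of nonstripe blocks. It is thus bounded by the second term of Eq. (13). By Eq. (8), the rate of $R$ events is $O(\Gamma^{M+1})$ per cell.

The trajectories of a jump process have total probability at most one. The remaining sum is hence bounded by

$$\exp\big(C\Gamma^{M+1}t_0L_0^2|Y|\big)\le e^{|Y|},$$

since $\Gamma^{M+1}t_0=O(\Gamma^3)$. Initial configurations are fixed by the labels, except for contours that wind around the time direction. Summing over those costs at most $2^{4L_0^2|Y|}$. We conclude that

$$|\rho(Y)|\le\big(e\,2^{4L_0^2}\big)^{|Y|}\,e^{-(\tau+\bar e_0)|Y|}.$$

Differentiating with respect to $t_0L_0^2\mu_\nu$ multiplies each trajectory weight by a factor of modulus at most $|Y|$. The hypotheses of the theorem hold once we choose $\tau$ large and then $\Gamma$ small.

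*Ordered ground states.* On cubic space-time tori, $\beta$ diverges with the spatial size. The limiting free energy is therefore $t_0L_0^2$ times the ground-state energy per cell, $e_{\rm gs}(\mu)$.

Let $\nu$ minimize $f_\nu$ at $\mu=0$. Set $\mu_\nu=-z$ with small $z>0$, and keep the other fields zero. The derivative bound gives

$$e_{\rm gs}(\mu)\le e_{\rm gs}(0)-(1-\delta)z.$$

By the variational principle, $P_{\nu,i}$ has mean at least $1-\delta$ in the ground states at this $\mu$. Take such states invariant under box translations and let $z\to0$. A limit point is a ground state of $H'$ with the same bound.

Undoing $e^S$ changes each occupation probability by $O(\Gamma)$. After halving $\delta$ at the outset, we obtain a ground state of $H$ within $\delta$ of $\nu$. Lattice symmetries produce ground states for all patterns related to $\nu$.

### Proof of Theorem 1

In the Néel window, the preceding construction proves (d).

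At each detuning in $\mathcal I_k$, it produces a ground state of type $\langle d\rangle$ or $\langle d+2\rangle$. The energy difference per cell is

$$2(\lambda_d-\lambda_{d+2})=\frac{2\,[-2t+(d+2)U_d-d\,U_{d+2}]}{d(d+2)}. \tag{14}$$

It is negative at the lower detuning endpoint of $\mathcal I_k$ and positive at the upper one. At both endpoints its magnitude is much larger than $\Gamma^{M+1}$. By Eq. (12), the type is $\langle d\rangle$ near the lower endpoint and $\langle d+2\rangle$ near the upper one.

The variational principle also implies that any ground state at a larger detuning has at least the filling of any ground state at a smaller detuning. The type therefore changes exactly once, at a point $\Delta_k$. Limits of ground states from the two sides give both phases at $\Delta_k$, which proves (b).

Adjacent windows share an endpoint, so the phase $\langle2k+1\rangle$ extends from $\Delta_{k-1}$ to $\Delta_k$. In the open interval, monotonicity places the filling of every ground state between those of two states of this type. This proves (a).

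Finally, applying Eq. (12) on both sides of $\Delta_k$ shows that Eq. (14) is $O(\Gamma^{M+1})$ there. Hence

$$t(\Delta_k)=\tfrac12(d+2)\,w(d)\,\Gamma^{4k}\,[1+O(\Gamma^2)].$$

Since $\Delta_k-\Delta_c=O(\Gamma^2)$, we may evaluate $w(d)$ at $\Delta_c$. Using $d\varepsilon/d\Delta=1+O(\Gamma^2)$ gives Eq. (3), which proves (c). ∎
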